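# Ordered random walks: the exact moment threshold and the full heavy-tailed range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that $k\ge3$ independent, identically distributed random walks with finite variance keep their order for $n$ steps. We give a necessary and sufficient condition for the Brownian rate $n^{-k(k-1)/4}$. For three walks the condition is $\mathbf E\,\xi^2\log(1+|\xi|)<\infty$, which disproves two conjectures of Denisov and Wachtel. Under this moment condition and mild regularity of the tail, the probability has order $\prod_{j<k}\mathbf E\min(1,|\xi|/\sqrt n)^j$ for every $k$. For regularly varying tails we obtain exact asymptotics for every index $\alpha>2$. This proves the heavy-tail conjecture of Denisov and Wachtel and settles the open case of integer $\alpha$.

## 1. Introduction

Let $k\ge3$ and $K=k(k-1)/2$. Let $S_n$ be a random walk in $\mathbb R^k$ whose steps have independent coordinates distributed as $\xi$. Throughout,
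$$\mathbf E\xi=0,\qquad \mathbf E\xi^2=1 .$$
Put $W=\{x:x_1<\dots<x_k\}$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. For $x\in W$ let $\tau_x=\min\{n:x+S_n\notin W\}$, which is almost surely finite.

### Previous results

Eichelsbacher and König [1] proved, assuming a number of moments of order at least $k^3$, that
$$V(x)=\Delta(x)-\mathbf E\Delta(x+S_{\tau_x})\in(0,\infty),\qquad \mathbf P(\tau_x>n)\sim\varkappa V(x)n^{-K/2},\tag{1.1}$$
where $\varkappa$ depends only on $k$. The main theorem of Denisov and Wachtel [2] gives (1.1) if $\mathbf E|\xi|^{k-1}<\infty$ for $k\ge4$, and if $\mathbf E|\xi|^{2+\delta}<\infty$ for $k=3$. That paper makes three conjectures.

* **(C1)** For $k=3$, finite variance implies that $\Delta(x+S_{\tau_x})$ is integrable.
* **(C2)** For $k=3$, $\mathbf P(\tau_x>n)$ always has order $n^{-3/2}$.
* **(C3)** For a power tail of index $\alpha\in(k-j-1,k-j)$, $1\le j\le k-3$, one has $\mathbf P(\tau_x>n)\sim U(x)n^{-(k-j)(k-j-1)/4-\alpha j/2}$.

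In [3] the same authors proved (C3) for $j=1$, assuming $\mathbf P(\pm\xi>u)\sim c_\pm u^{-\alpha}$. They described the case $j\ge2$ without proof, and stated that the case of integer $\alpha$ is unsolved.

The theorems for general cones [4, 5] need $p$ moments when the cone has exponent $p>2$. Here $p=K$, so they do not improve on [2]. To my knowledge, [2] and [3] are the best previous results.

### New results

The relevant moment condition is
$$\mathbf E\,\xi^2\log(1+|\xi|)<\infty.\tag{Log}$$

**Theorem 1.** *For each $x\in W$ the following are equivalent.*

1. *$\mathbf E|\xi|^{k-1}<\infty$ if $k\ge4$, and* (Log) *holds if $k=3$.*
2. *$\mathbf E|\Delta(x+S_{\tau_x})|<\infty$.*
3. *$\liminf_n n^{K/2}\,\mathbf P(\tau_x>n)<\infty$.*

*When they hold, so does* (1.1).

Hence (C1) and (C2) both fail, for example if $\mathbf P(|\xi|>u)\sim c(u\log u)^{-2}$.

To describe what happens beyond this threshold, put
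$$\Phi_n=\prod_{j=1}^{k-1}\mathbf E\Big[\min\Big(1,\frac{|\xi|}{\sqrt n}\Big)^j\Big],\qquad Z=(1\vee|\xi|)\wedge\sqrt n,\qquad \Lambda_n=\mathbf E[Z^2\log(eZ)] .$$
We always have $\Lambda_n=o(\log n)$, and $\Lambda_n$ is bounded exactly when (Log) holds. We also use the condition
$$\lim_{\delta\downarrow0}\limsup_{u\to\infty}\frac{\mathbf P(u\le|\xi|\le(1+\delta)u)}{\mathbf P(|\xi|\ge u/2)}=0\qquad(0/0=0).\tag{S}$$
It holds if $|\xi|$ has a regularly varying tail, or an eventually non-increasing density.

**Theorem 2.** *For each $x\in W$ there are constants $c,C>0$ such that, for all $n\ge1$:*

* *(a) $\mathbf P(\tau_x>n)\le C\Phi_ne^{C\Lambda_n}$.*
* *(b) If* (S) *holds or $\mathbf E|\xi|^{k-2}<\infty$, then $\mathbf P(\tau_x>n)\ge c\,\Phi_n$.*
* *(c) If $k=3$, then $\mathbf P(\tau_x>n)\ge c\,\Lambda_nn^{-3/2}$.*

In the setting of (b), therefore, $\mathbf P(\tau_x>n)=n^{o(1)}\Phi_n$, and $\mathbf P(\tau_x>n)\asymp\Phi_n$ under (Log).

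**Theorem 3.** *Let $\mathbf P(|\xi|>u)$ be regularly varying with index $-\alpha$, where $\alpha\ge2$, and let $\mathbf P(\xi>u)/\mathbf P(|\xi|>u)\to p\in[0,1]$. If $\alpha=2$, assume* (Log). *Then for every $x\in W$ there is $U(x)\in(0,\infty)$ such that*
$$\mathbf P(\tau_x>n)\sim U(x)\,\Phi_n .$$

In particular, suppose that $\mathbf P(|\xi|>u)\sim cu^{-\alpha}$ in Theorem 3, and let $1\le j\le k-3$. Evaluating $\Phi_n$ gives
$$\mathbf P(\tau_x>n)\sim \widetilde U(x)\,n^{-\frac{(k-j)(k-j-1)}4-\frac{\alpha j}2}\times\begin{cases}1,&k-j-1<\alpha<k-j,\\ \log n,&\alpha=k-j.\end{cases}$$
The first line is (C3) for all $j$, in the two-sided formulation of [3]. The second line solves the integer case.

We do not treat infinite variance, and when (Log) fails we obtain only bounds.

### Method

Call a step at time $t$ *big* if its absolute value exceeds $\sqrt t$. Finite variance means that there are only finitely many big steps. Section 3 compares the walk without big steps to Brownian motion, uniformly in the starting point. Section 4 conditions on all the big steps and sums over their configurations.

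The martingale $\Delta$, the comparison with Brownian motion from shifted starting points, and the picture of outer walks jumping away come from [1–3]. Using the invariance principle in place of a strong coupling follows [6]. Condition (Log) appears in [5] for cones with $p\le2$. Our proof of its necessity adapts the examples given there, which sum over the time of one big jump.

## 2. Preliminaries

Write $|y|=\max_i|y_i|$ and $\operatorname{gap}(y)=\min_i(y_{i+1}-y_i)$. Constants may depend on $k$ and the law of $\xi$, and from Section 4 on also on $x$. For $r>0$ and $0<s\le t$ put
$$\Delta_r(y)=\prod_{i<j}(r+|y_j-y_i|),\qquad Q_{s,t}(y)=\frac{\Delta_{\sqrt s}(y)}{\Delta_{\sqrt t}(y)} .$$
The function $Q_{s,t}$ is non-decreasing in each distance $|y_j-y_i|$. Expanding the products gives
$$\Delta_r(y+z)\le\Big(1+\frac{2|z|}r\Big)^K\Delta_r(y),\qquad|\Delta(y+z)-\Delta(y)|\le\Big[\Big(1+\frac{2|z|}r\Big)^K-1\Big]\Delta_r(y).\tag{2.1}$$
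Replacing $y$ by $y+z$ multiplies each factor of $Q_{s,t}$ by at most $\min(1+2|z|/\sqrt s,\sqrt{t/s})$. Hence
$$(1+|z|/\sqrt t)^K\,Q_{s,t}(y+z)\le3^K(1+|z|/\sqrt s)^K\,Q_{s,t}(y).\tag{2.2}$$

If $\zeta$ has i.i.d. coordinates with $k-1$ moments, then $\mathbf E\Delta(y+\zeta)=\Delta(y)$. Indeed, the left side is an antisymmetric polynomial in $y$ with leading part $\Delta$. So $\Delta$ is a martingale along any walk with independent steps of this kind.

Let $B$ be standard Brownian motion in $\mathbb R^k$, and let $\varphi$ be the standard normal density. By the Karlin–McGregor formula [7], Brownian motion killed on leaving $W$ has time-one transition density $p(y,z)=\det[\varphi(z_j-y_i)]$. Therefore
$$\psi(y):=\mathbf P(y+B_u\in W\text{ for all }u\le1)=F(y)\mathbf 1_W(y),\qquad F(y):=\mathbf E\operatorname{sgn}\Delta(y+B_1).$$
The function $F$ is smooth and antisymmetric, and all its derivatives are bounded. In particular $\psi$ is Lipschitz on $\mathbb R^k$.

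**Lemma 4.**

* *(a) The function $g=F/\Delta$ extends smoothly to $\mathbb R^k$, and $|g|+|\nabla g|\le C/\Delta_1$.*
* *(b) For $y\in W$ and $n/2\le u\le n$, we have $|\psi(y/\sqrt u)-\psi(y/\sqrt n)|\le C(1-u/n)\,\Delta(y)/\Delta_{\sqrt n}(y)$.*
* *(c) For $y\in W$ and $T>0$,*
$$\mathbf E\big[\Delta_{\sqrt T}(y+B_T)(1+|B_T|/\sqrt T)^{2K};\ y+B_u\in W\text{ for all }u\le T\big]\le C\Delta(y).$$

*Proof.* Let $w>0$ satisfy $w(y+z)\le Cw(y)$ for $|z|\le1$. Suppose $|\partial^\beta f|\le C_\beta w$ for all multi-indices $\beta$, and that $f$ vanishes where $\ell(y)=y_j-y_i$ vanishes. Then $f/\ell$ satisfies bounds of the same form with the weight $w/(1+|\ell|)$. Where $|\ell|>1$ this is Leibniz's rule. Where $|\ell|\le1$ it follows from
$$f(y)/\ell(y)=\int_0^1\partial_jf(y-u\ell(y)e_j)\,du .$$
If $f$ is antisymmetric, we can divide by all $K$ factors of $\Delta$ in turn, since each quotient still vanishes on the remaining hyperplanes by continuity. So $f/\Delta$ and each of its derivatives are $O(w/\Delta_1)$.

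Taking $f=F$ and $w=1$ gives (a). Taking $f=\sum_i\partial_i^2F$ gives (b), because the heat equation says $\partial_uF(y/\sqrt u)=f(y/\sqrt u)/(2u)$.

Finally, take $f=p(\cdot,z)$ and $w(y)=\sum_\pi e^{-|\pi z-y|}$, summing over permutations. The constants do not depend on $z$. For $y,z\in W$ we have $|\pi z-y|\ge|z-y|$, so
$$p(y,z)\le Ce^{-|z-y|}\Delta(y)/\Delta_1(y).$$
With (2.1) this gives (c) for $T=1$, and scaling gives the general case. ∎

The constant in (1.1) is $\varkappa=g(0)$.

## 3. The walk without big steps

Choose an integer $t_0\ge1$ such that, for $t\ge t_0$, the event $\{|\xi|\le\sqrt t\}$ has probability at least $1/2$ and $\xi$ has conditional variance at least $1/2$ on it. We will enlarge $t_0$ once below.

Let $\zeta_t$, $t>t_0$, be independent vectors with i.i.d. coordinates distributed as $\xi$ given $|\xi|\le\sqrt t$. For $s\ge t_0$, under $\mathbf P_{s,y}$, put
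$$Y_t=y+\zeta_{s+1}+\dots+\zeta_t,\qquad\sigma=\min\{t\ge s:Y_t\notin W\},\qquad w_t=1+|Y_t-y|/\sqrt t .$$
The coordinates of $\zeta_t$ have mean $o(t^{-1/2})$ and variance tending to $1$. They are uniformly square integrable, and for $q\ge2$ their $q$-th absolute moments are at most $2t^{q/2-1}$. The inequalities of Doob and Rosenthal give
$$\mathbf E_{s,y}\Big(1+\max_{s\le l\le t}|Y_l-y|/\sqrt t\Big)^q\le C_q.\tag{3.1}$$
By the Lindeberg invariance principle and Skorokhod representation, for each fixed $A$ there are $\gamma=\gamma_A(t)\in(0,1]$, tending to $0$ as $t\to\infty$, and couplings such that
$$\mathbf P\Big(\sup_{0\le u\le At}|Y_{t+\lfloor u\rfloor}-Y_t-B_u|>\gamma\sqrt t\Big)\le\gamma.\tag{3.2}$$
We use (3.2) with the shifted points $z^\pm=z\pm2\gamma\sqrt t\,(1,2,\dots,k)$. Suppose $Y_t=z$ and the coupling succeeds. Then survival of $z^-+B$ in $W$ implies survival of $Y$, which implies survival of $z^++B$.

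**Lemma 5.** *Put $\beta(t)=t^{-1/2}\mathbf E[(1+|\xi|)^3;|\xi|\le\sqrt t]$. For integers $A\ge2$ and $t\ge t_0$, and for $z\in W$,*
$$\mathbf E_{t,z}[|\Delta(Y_\sigma)|;\sigma\le At]\le C_A\,\beta(At)\,\Delta_{\sqrt t}(z),\tag{3.3}$$
$$\mathbf E_{t,z}\Big[\Delta_{\sqrt{At}}(Y_{At})\Big(1+\frac{|Y_{At}-z|}{\sqrt{At}}\Big)^{2K};\sigma>At\Big]\le C_0\Delta(z)+\delta_A(t)\Delta_{\sqrt t}(z).\tag{3.4}$$
*Here $C_0$ does not depend on $A$, and $\delta_A(t)\to0$ as $t\to\infty$.*

*Proof.* Fix $i<k$. Let $D_l=Y_l^{(i+1)}-Y_l^{(i)}$, and for $u\ge0$ let $I_l(u)=\mathbf 1\{\sigma>l,\ D_l\le u\}$.

The increments of $D$ are symmetric, uniformly square integrable, and have variance at least $1$. Let $q=\lceil C(1+u)^2\rceil$ with $C$ large. The central limit theorem gives $\mathbf P(D_{l+q}-D_l\le-u)\ge1/10$, uniformly in $l$ and $u$. So whenever $I_l(u)=1$, exit occurs within $q$ steps with conditional probability at least $1/10$. Consequently, for the natural filtration,
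$$\mathbf E\Big[\sum_{l\ge j}I_l(u)\,\Big|\,\mathcal F_j\Big]\le C(1+u)^2 .$$
The process $M_l=(1+\max_{t\le j\le l}|Y_j-z|/\sqrt t)^K$ is adapted and non-decreasing. Writing it as the sum of its increments, and using (3.1), we get
$$\mathbf E\sum_{l=t}^{At-1}M_lI_l(u)\le C(1+u)^2\,\mathbf EM_{At}\le C_A(1+u)^2.\tag{3.5}$$

Suppose $\sigma=l+1\le At$ and $D_{l+1}\le0$. Put $\eta=D_{l+1}-D_l$. Then $I_l(|\eta|)=1$ and $|D_{l+1}|\le|\eta|$. Since $|\zeta_{l+1}|\le\sqrt{At}$, (2.1) gives
$$|\Delta(Y_{l+1})|\le C_A\,t^{-1/2}|\eta|\,M_l\,\Delta_{\sqrt t}(z).$$
The variable $\eta$ is independent of $\mathcal F_l$. Its law is at most $4\mathbf P(\xi-\xi'\in\cdot\,,\ |\xi|\vee|\xi'|\le\sqrt{At})$, where $\xi'$ is an independent copy of $\xi$. This measure does not depend on $l$. Summing over $l$ by (3.5), integrating over $\eta$, and summing over $i$ proves (3.3).

For (3.4), put $T=(A-1)t\ge At/2$ and use (3.2). By (2.1) and Lemma 4(c), the event that the coupling succeeds contributes at most
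$$C_0\Delta(z^+)\le C_0\Delta(z)+C\gamma\Delta_{\sqrt t}(z),$$
with $C_0$ independent of $A$. By (2.1), (3.1) and Cauchy–Schwarz, its complement contributes at most $C_A\gamma^{1/2}\Delta_{\sqrt t}(z)$. ∎

**Proposition 6.** *If $t_0$ is large enough, there is a bounded function $\varepsilon(s)\to0$ such that, for all $t\ge s\ge t_0$ and $y\in W$,*
$$\mathbf E_{s,y}[\Delta_{\sqrt t}(Y_t)\,w_t^{2K};\sigma>t]\le C\Delta_{\sqrt s}(y),\tag{3.6}$$
$$\big|\mathbf E_{s,y}[\Delta(Y_t);\sigma>t]-\Delta(y)\big|\le\mathbf E_{s,y}[|\Delta(Y_\sigma)|;\sigma<\infty]\le\varepsilon(s)\Delta_{\sqrt s}(y).\tag{3.7}$$

*Proof.* The first inequality in (3.7) is optional stopping.

Put $T_m=A^ms$. Let $u_m$ be the left side of (3.6) at $t=T_m$, so that $u_0=\Delta_{\sqrt s}(y)$. Let $v_m=\mathbf E_{s,y}[\Delta(Y_{T_m});\sigma>T_m]$. For $t=T_m$ and $\rho=1+|Y_t-y|/\sqrt{At}$ we have
$$w_{At}\le\rho\Big(1+\frac{|Y_{At}-Y_t|}{\sqrt{At}}\Big),\qquad\rho^{2K}\le\min\big\{w_t^{2K},\ 4^K(1+A^{-K}w_t^{2K})\big\}.$$
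With $C_1=1+4^KC_0$, the Markov property and (3.4) give
$$u_{m+1}\le C_1v_m+\big(C_1A^{-K}+\delta_A(T_m)\big)u_m .$$
Fix $A$ with $C_1A^{-K}\le1/4$. By (3.3),
$$\mathbf E_{s,y}[|\Delta(Y_\sigma)|;\sigma\le T_m]\le b(s)\max_{j\le m}u_j,\qquad b(s):=C_A\sum_{j\ge1}\beta(A^js).\tag{3.8}$$
Summing a geometric series and using dominated convergence,
$$b(s)\le C\,\mathbf E\frac{(1+|\xi|)^3}{|\xi|\vee\sqrt s}\to0 .$$
Enlarge $t_0$ so that $\delta_A(s)\le1/4$ and $C_1b(s)\le1/4$ for $s\ge t_0$. By optional stopping $v_m\le u_0+b(s)\max_{j\le m}u_j$, and hence
$$u_{m+1}\le C_1u_0+\tfrac34\max_{j\le m}u_j .$$
By induction $u_m\le4C_1u_0$ for all $m$. Now (3.8) gives (3.7). For $T_m\le t\le T_{m+1}$, (2.1) and (3.1) bound the left side of (3.6) by $Cu_m$. ∎

**Corollary 7.** *Let $t\ge s\ge t_0$ and $y\in W$.*

* *(a) $\mathbf E_{s,y}[w_t^K;\sigma>t]\le CQ_{s,t}(y)$.*
* *(b) For each $\delta>0$ there are $s_\delta$, $R\ge1$ and $c>0$ such that, if $s\ge s_\delta$ and $\operatorname{gap}(y)\ge\delta\sqrt s$, then*
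$$\mathbf P_{s,y}\big(\sigma>t,\ |Y_t-y|\le R\sqrt t,\ \operatorname{gap}(Y_t)\ge\sqrt t/R\big)\ge c\,Q_{s,t}(y).$$
* *(c) $\displaystyle\limsup_{n\to\infty}\ \sup_{y\in W}\frac{|\mathbf P_{s,y}(\sigma>n)-\psi(y/\sqrt n)|}{Q_{s,n}(y)}\le C\varepsilon(s)$.*

*Proof.* (a) By (2.1), $\Delta_{\sqrt t}(y)\le(2w_t)^K\Delta_{\sqrt t}(Y_t)$. Now apply (3.6).

(b) We have $\Delta(y)\ge(\delta/(1+\delta))^K\Delta_{\sqrt s}(y)$. For large $s$, (3.7) gives $\mathbf E_{s,y}[\Delta(Y_t);\sigma>t]\ge c\Delta_{\sqrt s}(y)$.

If either restriction on $Y_t$ fails, then $\Delta(Y_t)\le R^{-1}\Delta_{\sqrt t}(Y_t)w_t^{2K}$. By (3.6), such paths carry at most half of this expectation when $R$ is large. On the remaining paths $\Delta(Y_t)\le(1+2R)^K\Delta_{\sqrt t}(y)$, which gives the claim.

(c) Fix $\theta\in(0,1/2)$, and put $t=\lfloor\theta n\rfloor$ and $r=\sqrt{n-t}$. By (3.2) and the Lipschitz property of $\psi$,
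$$\sup_{z\in W}|\mathbf P_{t,z}(\sigma>n)-\psi(z/r)|\to0 .$$
By (a), $\mathbf P_{s,y}(\sigma>t)\le C_\theta Q_{s,n}(y)$. So, uniformly in $y$,
$$\mathbf P_{s,y}(\sigma>n)=r^{-K}\mathbf E_{s,y}[\Delta(Y_t)\,g(Y_t/r);\sigma>t]+o(1)Q_{s,n}(y).$$
Lemma 4(a) and (2.1) give
$$r^{-K}|g(y/r)|\le\frac C{\Delta_{\sqrt n}(y)},\qquad r^{-K}|g(Y_t/r)-g(y/r)|\le\frac{C\sqrt\theta\,w_t^{K+1}}{\Delta_{\sqrt n}(y)} .$$
By (3.6) and (3.7), the main term therefore equals $\psi(y/r)+O(\varepsilon(s)+\sqrt\theta)\,Q_{s,n}(y)$. By Lemma 4(b), replacing $r$ by $\sqrt n$ costs $O(\theta)Q_{s,n}(y)$. Let $n\to\infty$ and then $\theta\to0$. ∎

## 4. Summing over the big steps

Fix $x\in W$ and start the clock at $t_0$. That is, put $X_t=x+S_{t-t_0}$ and $\tau=\tau_x+t_0$, and write $\xi_t^{(i)}$, $t>t_0$, for the coordinates of $X_t-X_{t-1}$. Since $\Phi_{n+t_0}/\Phi_n\to1$ and $\Lambda_{n+t_0}-\Lambda_n\to0$, it suffices to prove the theorems for $\tau$ and large $n$.

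Write $N=\sqrt n$ and $m_j=\mathbf EZ^j\ge1$. The difference $m_j-\mathbf E(|\xi|\wedge N)^j$ does not depend on $n$. Hence, for some $c_*>0$,
$$\Phi_n\sim c_*N^{-K}\prod_{j=1}^{k-1}m_j.\tag{4.1}$$

Let $\omega$ be the set of triples $(t,i,\xi_t^{(i)})$ with $|\xi_t^{(i)}|>\sqrt t$. We call them *jumps*. Since $\sum_t\mathbf P(|\xi|>\sqrt t)<\infty$, the set $\omega$ is almost surely finite, and it is empty with positive probability. Let $\omega_n$ be the set of jumps at times at most $n$.

For a finite set $\nu$ of jumps, define
$$J_t(\nu)=\sum_{(s,i,y)\in\nu,\ s\le t}y\,e_i,\qquad G_n(\nu)=\prod_{t=t_0}^{n-1}Q_{t,t+1}(J_t(\nu)).$$

**Lemma 8.** *There is $\Theta\ge1$ such that, for $t_0\le L\le n$,*
$$\mathbf E[Q_{L,n}(X_L);\tau\ge L\mid\omega]\le C\,\Theta^{\#\omega_L}\,G_n(\omega_L).$$

*Proof.* Put $J_t=J_t(\omega)$, $R_t=X_t-J_t$ and
$$a_t=\mathbf E[(1+|R_t|/\sqrt t)^K;\tau\ge t\mid\omega].$$
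Given $\omega$, the steps are independent, and at a time $l$ without jumps the step has the law of $\zeta_l$.

Suppose $s<t$ and there is no jump strictly between $s$ and $t$. Since $|R_t-R_{t-1}|\le\sqrt t$,
$$1+\frac{|R_t|}{\sqrt t}\le2\Big(1+\frac{|R_s|}{\sqrt t}\Big)\Big(1+\frac{|X_{t-1}-X_s|}{\sqrt{t-1}}\Big).$$
Apply Corollary 7(a) on $[s,t-1]$, then $Q_{s,t-1}\le2^KQ_{s,t}$, and then (2.2). This gives
$$a_t\le C\,\mathbf E[(1+|R_s|/\sqrt t)^KQ_{s,t}(J_s+R_s);\tau>s\mid\omega]\le\Theta\,Q_{s,t}(J_s)\,a_s .$$
The jump times split $[t_0,L]$ into at most $\#\omega_L+1$ such intervals. Hence $a_L\le C\Theta^{\#\omega_L}G_L(\omega_L)$.

Finally, (2.2) gives $Q_{L,n}(X_L)\le3^K(1+|R_L|/\sqrt L)^KQ_{L,n}(J_L)$, and $G_L(\omega_L)Q_{L,n}(J_L)=G_n(\omega_L)$. ∎

The next lemma is the central estimate. It shows that the $k-3$ largest jumps cost the moments $m_{k-1},\dots,m_3$, and that every further jump costs $\Lambda_n$.

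**Lemma 9.** *We have*
$$\mathbf E\sum_{\nu\subset\omega_n}\Theta^{\#\nu}G_n(\nu)\le C\Phi_ne^{C\Lambda_n}.$$
*Under* (Log), *the sets $\nu$ containing a jump after time $L$ contribute at most $\varepsilon'(L)\Phi_n$. Here $\varepsilon'(L)$ does not depend on $n$ and tends to $0$ as $L\to\infty$.*

*Proof.* Let $\nu=\{(s_a,i_a,y_a):1\le a\le r\}$ and $z_a=|y_a|\wedge N$. Then $1\le\sqrt{s_a}\le z_a$. Number the jumps so that $z_1\ge\dots\ge z_r$, and set $z_{r+1}=1$. Put
$$h=k-3,\qquad\lambda_j=\max(k-j,2),\qquad\Gamma(q)=\lambda_1+\dots+\lambda_q .$$

**Step 1: an integral over scales.** At scale $\rho\ge1$, call jump $a$ *pending* if $\rho<\sqrt{s_a}$, and *active* if $\sqrt{s_a}\le\rho<z_a$. Let $q(\rho)$ be the number of active jumps. Let $d_{ij}(\rho)$ be the distance between coordinates $i$ and $j$ of $J_{\lfloor\rho^2\rfloor}(\nu)$. Taking logarithms in the definition of $Q$ gives
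$$G_n(\nu)=\Big(\frac{t_0}n\Big)^{K/2}\exp\int_{\sqrt{t_0}}^N\sum_{i<j}\frac{d_{ij}(\rho)}{\rho+d_{ij}(\rho)}\,\frac{d\rho}\rho .$$
At most $\Gamma(q(\rho))$ pairs contain a walk with an active jump. For these pairs we bound the fraction by $1$. For any other pair the fraction is at most $\rho^{-1}\sum_az_a\mathbf 1\{z_a\le\rho\}$, whose integral against $d\rho/\rho$ is at most $r$. Hence
$$G_n(\nu)\le Ce^{Kr}N^{-K}H,\qquad H:=\exp\int_1^\infty\Gamma(q(\rho))\frac{d\rho}\rho.\tag{4.2}$$

**Step 2: the cost of jumping late.** For $0\le\ell\le r$, let $E_\ell$ consist of the $\min(h,\ell)$ earliest jumps among $1,\dots,\ell$, with ties broken by index. Then $E_\ell\subset E_{\ell-1}\cup\{\ell\}$. No element is dropped if $\ell\le h$, and exactly one is dropped if $\ell>h$.

Let $\mu(a)$ be the least $\ell\ge a$ with $a\notin E_\ell$, and put $\mu(a)=r+1$ if there is none. The map $\mu$ takes each of the values $h+1,\dots,r$ exactly once. Its other values equal $r+1$. As the times $s_a$ vary, at most $(h+1)^r$ different maps $\mu$ occur.

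Fix $\rho$ and let $\ell=\ell(\rho)=\#\{a:z_a>\rho\}$. The jumps $1,\dots,\ell$ are exactly the active and the pending ones, and every active jump is earlier than every pending jump. So $E_\ell$ contains $(\min(h,\ell)-q(\rho))^+$ pending jumps. Since $\lambda_j\ge2+\mathbf 1\{j\le h\}$,
$$\Gamma(q(\rho))\le\Gamma(\ell)-2\,\#\{\text{pending jumps}\}-\#\{\text{pending jumps in }E_\ell\}.$$
If $z_{\mu(a)}\le\rho<\sqrt{s_a}$, then $a\le\ell(\rho)<\mu(a)$, so $a$ is a pending jump in $E_{\ell(\rho)}$. Integrating against $d\rho/\rho$ gives
$$H\le\prod_{a=1}^rz_a^{\lambda_a}\cdot\frac1{s_a}\min\Big(1,\frac{z_{\mu(a)}}{\sqrt{s_a}}\Big).$$
For $z\ge1$ we have $\sum_{s\ge1}s^{-1}\min(1,z/\sqrt s)\le C\log(ez)$. Summing over $\mu$ and over all admissible times, with the sizes fixed, we obtain
$$\sum_{s_1,\dots,s_r}H\le C^r\prod_{a\le\min(h,r)}z_a^{k-a}\prod_{h<a\le r}z_a^2\log(ez_a).\tag{4.3}$$

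**Step 3: integrating the sizes.** By independence, the expected sum over $r$-element subsets of $\omega_n$ is at most $1/r!$ times the sum over $r$ admissible times and $r$ walk labels, integrated over $r$ independent copies of $\xi$.

There are $k^r$ choices of labels. There are at most $(r+1)^h$ ways to specify which copies are the $\min(h,r)$ largest, in order. By (4.2) and (4.3), the $r$-element subsets contribute at most
$$\frac{C^{r+1}}{r!}\,\Lambda_n^r\,N^{-K}\prod_{j=3}^{k-1}m_j.\tag{4.4}$$
Here we used $m_j\ge1$ and $\Lambda_n\ge1$. Summing over $r$ and using (4.1) proves the first claim.

For the second claim, note that
$$\sum_{s>L}s^{-1}\min(1,z/\sqrt s)\le C\log(ez)\min(1,z/\sqrt L).$$
So the restriction $\max_as_a>L$ gives (4.3) with the extra factor $hL^{-1/2}+\sum_{h<a\le r}\min(1,z_a/\sqrt L)$. With $Z_*=1\vee|\xi|$, the bound (4.4) then gains the factor
$$hL^{-1/2}+r\,\mathbf E\big[Z_*^2\log(eZ_*)\min(1,Z_*/\sqrt L)\big].$$
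Under (Log), this expectation tends to $0$ and $\Lambda_n$ is bounded. Summing over $r$ finishes the proof. ∎

**Proof of Theorem 2(a).** Take $L=n$ in Lemma 8, so that $Q_{L,n}=1$, and apply Lemma 9. ∎

Under (Log), all but finitely many steps can now be replaced by Brownian motion.

**Proposition 10.** *Under* (Log),
$$\lim_{L\to\infty}\limsup_{n\to\infty}\frac{\big|\mathbf P(\tau>n)-\mathbf E[\psi(X_L/\sqrt n);\tau>L]\big|}{\Phi_n}=0 .$$

*Proof.* Lemmas 8 and 9 give, uniformly in $t_0\le L\le n$,
$$\mathbf P(\tau>n,\ \omega_n\ne\omega_L)\le C\varepsilon'(L)\Phi_n,\qquad\mathbf E[Q_{L,n}(X_L);\tau>L]\le C\Phi_n .$$
Moreover,
$$\mathbf P(\tau>n,\ \omega_n=\omega_L)=\mathbf P(\omega_n=\omega_L)\,\mathbf E[\mathbf P_{L,X_L}(\sigma>n);\tau>L].$$
The first factor tends to $1$ as $L\to\infty$, uniformly in $n$. The second is at most $C\Phi_n$ by Corollary 7(a). By Corollary 7(c), it differs from $\mathbf E[\psi(X_L/\sqrt n);\tau>L]$ by at most $(C\varepsilon(L)+o(1))\Phi_n$ as $n\to\infty$. ∎

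## 5. Lower bounds

Call a step *ordered* if $\xi^{(1)}\le\dots\le\xi^{(k)}$. An ordered step decreases no gap. Since $\xi$ is non-degenerate, with positive probability a step is ordered and increases a prescribed gap by at least a fixed amount. So all gaps can grow linearly over any finite time interval.

We may therefore fix $t_1>t_0$, large enough for Corollary 7(b) with $\delta=1$, such that
$$\mathbf P\big(\tau>t_1-1,\ \operatorname{gap}(X_{t_1-1})\ge\sqrt{t_1}\big)>0 .$$
Follow this event by one ordered step and then by no further jumps. The probability of no further jumps is bounded below. Corollary 7(b), the monotonicity of $Q$, and exchangeability give
$$\mathbf P(\tau>n)\ge c\,\mathbf EQ_{t_1,n}(\xi^{(1)},\dots,\xi^{(k)})\ge cN^{-K}\,\mathbf E\prod_{i<j}\big[(1+|\xi^{(j)}-\xi^{(i)}|)\wedge N\big].\tag{5.1}$$
We can also restrict $X_{t_1}$ to a bounded set in this construction. This shows that, for some $R\ge1$ and all $t\ge t_1$, the event
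$$\mathcal H_t=\{\tau>t,\ |X_t|\le R\sqrt t,\ \operatorname{gap}(X_t)\ge\sqrt t/R,\ \omega_t=\omega_{t_1}\}$$
satisfies
$$\mathbf P(\mathcal H_t)\ge c\,t^{-K/2}.\tag{5.2}$$

**Proof of Theorem 2(b).** Restrict $\xi^{(1)},\dots,\xi^{(k-1)}$ to $[-2,2]$ in (5.1). With no further assumption, this gives
$$\mathbf P(\tau>n)\ge cN^{-K}m_{k-1}.\tag{5.3}$$
If $\mathbf E|\xi|^{k-2}<\infty$, the right side is at least $c\Phi_n$ by (4.1).

Now assume (S). Write $Z(y)=(1\vee|y|)\wedge N$, and define the tilted laws
$$P_{j,n}(dy)=m_j^{-1}Z(y)^j\,\mathbf P(\xi\in dy),\qquad0\le j\le k-1 .$$
For $u\ge2$ and $\delta\le1/3$,
$$P_{j,n}\big(u\le|y|\le(1+3\delta)u\big)\le4^k\,\frac{\mathbf P(u\le|\xi|\le(1+3\delta)u)}{\mathbf P(|\xi|\ge u/2)} .$$
Choose $\delta$ and $u_0\ge2$ so that the right side is at most $1/(2K)$ for $u\ge u_0$.

Let $\theta_1,\dots,\theta_k$ be independent, with $\theta_j$ having law $P_{j-1,n}$. Call a pair $i<j$ *bad* if $|\theta_j|\ge u_0$ and $|\theta_j-\theta_i|\le\delta|\theta_j|$. This forces $|\theta_j|\in[u,(1+3\delta)u]$, where $u=u_0\vee(|\theta_i|/(1+\delta))$. So with probability at least $1/2$ no pair is bad. In that case
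$$(1+|\theta_j-\theta_i|)\wedge N\ge cZ(\theta_j)\quad\text{for all }i<j .$$
Undoing the tilt, the last expectation in (5.1) is at least $c\prod_{j=1}^km_{j-1}$. Now apply (4.1). ∎

**Proof of Theorem 2(c).** Let $k=3$ and $t_2\le t<n$, where $t_2\ge t_1$ is a large constant. On $\mathcal H_t$, require the step at time $t+1$ to have one of two forms:

* $\xi^{(3)}=y>\sqrt{t+1}$ and $-2\le\xi^{(1)}\le\xi^{(2)}\le2$;
* $\xi^{(1)}=y<-\sqrt{t+1}$ and $-2\le\xi^{(2)}\le\xi^{(3)}\le2$.

Then $\operatorname{gap}(X_{t+1})\ge\sqrt{t+1}/(2R)$, and two of the three distances between the walks are at least $|y|/2$. Hence
$$Q_{t+1,n}(X_{t+1})\ge c\sqrt t\,Z(y)^2N^{-3}.$$
Require no further jumps up to time $n$, and apply Corollary 7(b) with $\delta=1/(2R)$. The resulting events are disjoint for different $t$. By (5.2),
$$N^3\,\mathbf P(\tau>n)\ge c\sum_{t=t_2}^{n-1}\frac1t\,\mathbf E[Z^2;|\xi|>\sqrt{t+1}]\ge c\,\mathbf E[Z^2(2\log Z-C)]\ge c(\Lambda_n-C').$$
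By (5.3) we also have $N^3\mathbf P(\tau>n)\ge c$. Together these bounds prove (c). ∎

## 6. Proof of Theorem 1

**Suppose condition 1 fails.** Then (5.3) for $k\ge4$, and Theorem 2(c) for $k=3$, give $n^{K/2}\mathbf P(\tau>n)\to\infty$. So condition 3 fails.

For $k\ge4$, let the second coordinate $y$ of the first step be large in absolute value, and let the other coordinates be ordered and lie in $[-2,2]$. Then $\tau_x=1$ and $|\Delta(x+S_1)|\ge c|y|^{k-1}$. So condition 2 fails.

For $k=3$, on $\mathcal H_t$ let the next step satisfy $|\xi^{(2)}|>8R\sqrt t$ and $-2\le\xi^{(1)}\le\xi^{(3)}\le2$. Then $\tau=t+1$ and $|\Delta(X_\tau)|\ge c\sqrt t\,|\xi^{(2)}|^2$. By (5.2) and the failure of (Log),
$$\mathbf E|\Delta(X_\tau)|\ge c\sum_{t\ge t_1}\frac1t\,\mathbf E[\xi^2;|\xi|>8R\sqrt t]=\infty .$$

**Suppose condition 1 holds.** Then (Log) holds and $\Phi_n\asymp n^{-K/2}$. Theorem 2 gives $\mathbf P(\tau>n)\asymp n^{-K/2}$, and hence condition 3.

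To prove condition 2, condition on $\omega$. Let $s$ be $t_0$ or a jump time, and let $s'\le\infty$ be the next jump time. We use (3.7) on $\{\tau>s\}$ and the bound $|\Delta|\le\Delta_{\sqrt s}$ on $\{\tau=s\}$ to get
$$\mathbf E[|\Delta(X_\tau)|;s\le\tau<s'\mid\omega]\le C\,\mathbf E[\Delta_{\sqrt s}(X_s);\tau\ge s\mid\omega].$$
Since $\Delta_{\sqrt s}=\lim_nn^{K/2}Q_{s,n}$, Fatou's lemma and Lemma 8 bound this by
$$C\liminf_n\,n^{K/2}\,\Theta^{\#\omega_s}G_n(\omega_s).$$
The sets $\omega_s$ are distinct for these values of $s$. Sum over $s$, take expectations, and apply Fatou's lemma and Lemma 9:
$$\mathbf E|\Delta(X_\tau)|\le C\liminf_nn^{K/2}\Phi_n<\infty .$$

It remains to prove (1.1). For fixed $L$, the variable $\Delta(X_L)$ is integrable, and $g$ is bounded and continuous. Hence, as $n\to\infty$,
$$n^{K/2}\,\mathbf E[\psi(X_L/\sqrt n);\tau>L]=\mathbf E[\Delta(X_L)g(X_L/\sqrt n);\tau>L]\to\varkappa\,\mathbf E[\Delta(X_L);\tau>L].$$
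By optional stopping and condition 2, as $L\to\infty$,
$$\mathbf E[\Delta(X_L);\tau>L]=\Delta(x)-\mathbf E[\Delta(X_\tau);\tau\le L]\to V(x).$$
Proposition 10 now gives $n^{K/2}\mathbf P(\tau>n)\to\varkappa V(x)$. This limit is positive by (5.3), and $\varkappa\ge0$, so $V(x)>0$. ∎

## 7. Proof of Theorem 3

Conditions (Log) and (S) hold, so Theorem 2 gives $\mathbf P(\tau>n)\asymp\Phi_n$. By Proposition 10 it suffices to show that, for every fixed $L>t_0$, the finite limit
$$U_L(x)=\lim_{n\to\infty}\Phi_n^{-1}\,\mathbf E[\psi(X_L/N);\tau>L]\tag{7.1}$$
exists. Indeed, the upper and lower limits of $\mathbf P(\tau>n)/\Phi_n$ then coincide, and $U(x)=\lim_LU_L(x)$.

**The tilted laws.** Let $\bar F(u)=\mathbf P(|\xi|>u)$, so that $m_j=1+j\int_1^Nu^{j-1}\bar F(u)\,du$. Let $\theta$ have the law $P_{j,n}$ from Section 5. As $n\to\infty$, exactly one of three cases occurs.

* **Type I: $\mathbf E|\xi|^j<\infty$.** Then $P_{j,n}$ converges in total variation.
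* **Type II: $j=\alpha$ and $\mathbf E|\xi|^\alpha=\infty$.** Then $m_j\to\infty$, and Karamata's theorem [8, §1.5.6] gives $N^\alpha\bar F(N)=o(m_j)$. So $|\theta|\to\infty$ and $\theta/N\to0$ in probability. Also $\mathbf P(\theta>0)\to p$.
* **Type III: $j>\alpha$.** Karamata's theorem gives $m_j\sim\frac j{j-\alpha}N^j\bar F(N)$. So $\theta/N$ converges in law to the probability density proportional to
$$(1\wedge|u|)^j\,|u|^{-\alpha-1}\big(p\mathbf 1_{u>0}+(1-p)\mathbf 1_{u<0}\big).$$

At most one index $j$ is of type II.

**A change of measure.** For each walk, mark its first step of largest absolute value in $(t_0,L]$. Sort the walks by the absolute values of their marked steps, in increasing order, breaking ties by index. This partitions the sample space into finitely many events.

Fix one such event $\mathcal A$. It specifies a permutation $\pi$ and times $l_1,\dots,l_k$ such that, on $\mathcal A$, the marked steps are $\theta_j=\xi_{l_j}^{(\pi(j))}$ and $|\theta_1|\le\dots\le|\theta_k|$. Put
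$$\Xi_n=\mathbf 1_{\mathcal A}\mathbf 1_{\{\tau>L\}}\,g(X_L/N)\prod_{i<j}\frac{|X_L^{(\pi(j))}-X_L^{(\pi(i))}|}{Z(\theta_j)} .$$
By Lemma 4(a), $|\Delta(y)g(y/N)|\le C\prod_{i<j}(|y_j-y_i|\wedge N)$. On $\mathcal A$, the numerator indexed by $i<j$ is at most $C_L(1\vee|\theta_j|)$. So $\Xi_n$ is bounded, uniformly in $n$.

Let $\widetilde{\mathbf E}_n$ denote expectation when $\theta_j$ has law $P_{j-1,n}$, all other step coordinates have their original law, and all are independent. Then
$$N^K\,\mathbf E[\psi(X_L/N);\tau>L,\ \mathcal A]=\Big(\prod_{j=1}^{k-1}m_j\Big)\widetilde{\mathbf E}_n\Xi_n .$$
By (4.1), it remains to prove that $\widetilde{\mathbf E}_n\Xi_n$ converges.

**Convergence.** Replace the type I laws by their total variation limits. This changes the expectation by $o(1)$. By Skorokhod representation, we can then realise all values of $n$ on one probability space so that, almost surely:

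* the untilted steps and the type I variables do not depend on $n$;
* a type II variable tends to $+\infty$ or $-\infty$, and is $o(N)$;
* for the type III variables, the ratios $\theta_j/N$ have non-zero limits with distinct absolute values.

Each walk contains exactly one tilted step. So each difference $X_t^{(i)}-X_t^{(i')}$ with $t\le L$ is either constant in $n$ or tends to $+\infty$ or $-\infty$. Hence $\mathbf 1_{\{\tau>L\}}$ is eventually constant. The same holds for $\mathbf 1_{\mathcal A}$, which is defined by comparing absolute values of steps. Also $X_L/N$ converges, and therefore so does $g(X_L/N)$.

Finally, consider the factor of $\Xi_n$ indexed by $i<j$.

* If $\theta_j$ is of type I, then so is $\theta_i$, and the factor is eventually constant.
* If $\theta_j$ is of type II, then $\theta_i$ is of type I, and the factor tends to $1$.
* If $\theta_j$ is of type III, divide numerator and denominator by $N$. Both converge, and the denominator has a positive limit.

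Thus $\Xi_n$ converges almost surely. Bounded convergence proves (7.1), and with it Theorem 3. ∎
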